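# The depth to which a noisy ranking is correct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $p$ items have independent and identically distributed attributes and are ranked using noisy measurements. Hall and Miller (2010) found the rate at which $k$ may grow if the first $k$ ranks are to be correct with probability tending to one. Their theorem restricts the tail of the attribute distribution, the growth of $p$ and the moments of the noise, and its converse assumes independent errors. We determine the probability of a mistake in the first $k$ ranks, to within absolute constant factors, for every continuous attribute distribution, every joint distribution of the errors, and all $p$ and $k$. In the cases treated by Hall and Miller this identifies the sharp moment condition, which is about half of theirs for light-tailed attributes, and extends their converse to strongly dependent errors. For regular tails we also obtain the asymptotic value of the probability, again for arbitrary errors. A Weibull limit for the number of correct leading ranks follows.

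## 1. Introduction

A league table is read from the top, and the reader wants to know how far down it can be trusted. Hall and Miller (2010) made the question precise by treating the attributes of $p$ items as a random sample, each attribute being estimated by a mean of $n$ observations. They showed that the reliable part of the table has length about $n^{1/4}$ for light-tailed attributes, and is longer for heavy-tailed ones.

Their theorem does not say which of its assumptions reflect real obstacles to ranking. Nor does it give the probability of a correct ranking at the critical depth. Two examples illustrate these questions.

**Example 1 (The critical depth).** In simulations with exponential attributes, Hall and Miller found that the first $n^{1/4}$ ranks were all correct about 40% of the time, for $n$ between 500 and 50,000. We show that this probability converges to $\exp\{-3.5/(2\sqrt\pi)\}\approx0.373$, where 3.5 is the standard deviation of their noise.

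**Example 2 (A batch effect).** Suppose that each observation carries a single normal disturbance, which is added to half of the items and subtracted from the others. The errors are then perfectly correlated, and the earlier converse does not apply. We show that the critical depth has the same order as for independent errors, but that the number of correct ranks has a different limit law.

The closest earlier result is Theorem 1 of Hall and Miller (2010). For the complete ordering under independent Gaussian noise, Jeong, Dytso and Cardone (2021) find the leading term of the error probability when $p$ is fixed and the noise vanishes. Kunisky and Niles-Weed (2021) give recovery thresholds for perturbed Gaussian point sets, which in dimension one also concern the complete ordering. Kenney (2019) studies consistency of ranking estimators, including Bayesian ones. Among our tools, the use of Rényi's (1953) representation in this problem is due to Hall and Miller. Truncated second-moment arguments for events involving pairs are familiar from the theory of $U$-statistics; see Latała and Zinn (2000).

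The model is set out in Section 2 and the theorems in Section 3. Section 4 returns to the examples, and Section 5 contains the proofs.

## 2. Model

Let $\Theta_1,\dots,\Theta_p$ be independent with continuous distribution function $F$, and write $x_u=F^{-1}(u)$. We observe
$$X_j=\Theta_j+\varepsilon_j,\qquad 1\le j\le p,\tag{2.1}$$
where $\varepsilon=(\varepsilon_1,\dots,\varepsilon_p)$ is any random vector independent of the $\Theta_j$'s. Ties have probability zero. Let $R$ and $\widehat R$ be the permutations that put the $\Theta_j$'s and the $X_j$'s, respectively, in increasing order. The *depth* $L$ is the largest $k\ge0$ such that $\widehat R_j=R_j$ for all $j\le k$.

Call two items *inverted* if the two orderings disagree about them. Then $L<k$ exactly when some inverted pair has a member of true rank at most $k$. Since $L\ge p-1$ implies $L=p$, we take $1\le k<p$, and we put $t=k/p$. In limit statements $p$, $k$ and the law of $\varepsilon$ depend on an index $n\to\infty$. The property of interest is
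$$P(L\ge k)\to1.\tag{2.2}$$

The *sample-mean model* is the case
$$\varepsilon_j=\bar Q_j=n^{-1}\sum_{i=1}^nQ_{ij},\qquad EQ_{1j}=0,\qquad \sup_{j,n}EQ_{1j}^2<\infty,\tag{2.3}$$
where the vectors $Q_i=(Q_{i1},\dots,Q_{ip})$ are independent and identically distributed.

Hall and Miller work in this model. They assume that the lower tail of $F$ is of order $|x|^{b}\exp(-C_0|x|^\alpha)$ or $|x|^{-\alpha}$, with the corresponding order for the density. They also assume that $p=O(n^{C_1})$, that $n=O(p^{4-\delta})$ for some $\delta>0$, and that the $Q_{1j}$'s have variances bounded away from zero and bounded moments of some order exceeding $2(C_1+1)$. In the two cases put, respectively,
$$\nu_{\exp}=n^{1/4}(\log n)^{(1/\alpha-1)/2},\qquad \nu_{\rm pol}=(n^{\alpha/2}p)^{1/(2\alpha+1)}.$$
Their theorem states that $k=o(\nu_{\exp})$, or $k=o(\nu_{\rm pol})$, is sufficient for (2.2), and is necessary if the components of $Q_1$ are independent.

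Our approach is to condition on the errors. The attributes alone then supply enough randomness, so dependence among the errors causes no difficulty. A common shift has no effect on ranks, so we let $\mu$ be the $\lceil p/2\rceil$th smallest error and define
$$e_j=\varepsilon_j-\mu .$$
At least half of the $e_j$'s are nonnegative, and at least half are nonpositive. We write $z^\pm=\max(\pm z,0)$.

Two causes of failure will emerge. Neighbouring items near the top may change places, or a distant item may be carried to the top by a large error. The rates $\nu_{\exp}$ and $\nu_{\rm pol}$ describe the first cause. The second determines how many moments are needed.

## 3. Theoretical properties

On the probability scale, item $j$ moves from $U_j=F(\Theta_j)$ to $V_j=F(\Theta_j+e_j)$. Put
$$M_j=\min(U_j,V_j),\qquad D_j=|U_j-V_j|,\qquad \kappa(s)=\max\Big(1,\frac{1-t}{1-s}\Big),$$
and $\psi_j=\kappa(M_j)\min\{1,p\kappa(M_j)D_j\}$. For $0\le s<1$ define
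$$\Lambda(s)=\sum_{j=1}^pE\{\psi_jI(M_j\le s)\mid\varepsilon\},\qquad 
\Lambda_0(s)=\sum_{j=1}^pE\{\min(1,pD_j)I(M_j\le s)\mid\varepsilon\}.$$
Each summand is a one-dimensional integral. The factor $\kappa$ is a boundary correction that equals 1 on $[0,t]$. Throughout, $B$ has the Beta$(k,p-k+1)$ distribution and is independent of $\varepsilon$.

**Theorem 1.** *For every continuous $F$, every distribution of $\varepsilon$ and all $1\le k<p$,*
$$10^{-6}\,E\min\{1,\Lambda(B)\}\le P(L<k)\le74\,E\min\{1,\Lambda(B)\}.\tag{3.1}$$
*Consequently (2.2) holds if and only if $\Lambda_0(B)\to0$ in probability, even when $F$ depends on $n$.*

We have not tried to optimize the constants.

The criterion simplifies when the tail is regular. From now on $F$ is fixed and has a positive density $f$ near the lower end of its support. Put $g(u)=f(x_u)$, and consider the condition
$$g(u)\asymp g_0(u)\text{ as }u\downarrow0,\text{ where }g_0\text{ is regularly varying with index }\gamma>-1.\tag{3.2}$$
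Here $\asymp$ means that the ratio is bounded away from zero and infinity. The two tail assumptions of Hall and Miller imply, respectively,
$$\text{(E)}\quad g(u)\asymp u\,|\log u|^{1-1/\alpha},\qquad\qquad\text{(P)}\quad g(u)\asymp u^{1+1/\alpha},$$
where $\alpha>0$. In these cases $|x_u|\asymp|\log u|^{1/\alpha}$ and $|x_u|\asymp u^{-1/\alpha}$. Condition (3.2) also covers a finite endpoint at which $f(x)\asymp x^{\alpha-1}$ with $\alpha>\frac12$. Define
$$a_j=p\,g(t)\,e_j,\qquad S=t\sum_{j=1}^p\min(1,|a_j|),\qquad H(s)=\sum_{j=1}^p\{F(x_s+e_j^-)-s\}.$$
Thus $a_j$ is the error in units of the spacing at rank $k$, and $H(s)$ is the conditional mean number of items carried downwards across $x_s$.

**Theorem 2.** *Assume (3.2) and $k=o(p)$. For arbitrary errors, (2.2) holds if and only if $S\to0$ and $H(B)\to0$ in probability.*

In the sample-mean model, put
$$\rho=\rho(k)=n^{-1/2}\,k\,p\,g(k/p).$$
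We use either of the following conditions, with constants that are uniform in $j$ and $n$.

**(A)** For some $q\ge2$, $P(Q_{1j}<-y)\le Cy^{-q}$ for all $y>0$, and
$$p=o\big(n^{q-1}|x_t|^q\big).\tag{3.3}$$

**(G)** $E\exp(-yQ_{1j})\le\exp(Cy^2)$ for all $y>0$.

**Theorem 3.** *Assume (2.3), $k=o(p)$, and either (E) or (P).*

*(i) Under (A) or (G), $\rho\to0$ implies (2.2), whatever the dependence among the components of $Q_1$.*

*(ii) Suppose that the $Q_{1j}^2$ are uniformly integrable and that*
$$\liminf_{n\to\infty}\;p^{-2}\sum_{i,j}\operatorname{var}(Q_{1i}-Q_{1j})>0.\tag{3.4}$$
*Then (2.2) implies $\rho\to0$.*

*(iii) Suppose that the components of $Q_1$ are independent and that, for constants $c,y_0>0$, $P(Q_{1j}<-y)\ge cy^{-q}$ whenever $y\ge y_0$. Then (2.2) implies (3.3).*

Under Hall and Miller's assumptions, (A) holds and $\rho\to0$ is equivalent to $k=o(\nu_{\exp})$ or $k=o(\nu_{\rm pol})$. Both rates are $o(p)$, and larger $k$ are covered by monotonicity. Theorem 3 therefore contains their theorem. It goes further in three respects.

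*Moments.* If $p=O(n^{C_1})$, then $\max(2,C_1+1)$ bounded moments suffice, in place of more than $2(C_1+1)$. In case (E) the exponent $C_1+1$ is sharp: if $p\asymp n^{C_1}$ and $2<q<C_1+1$, part (iii) shows that (2.2) can fail even for $k=1$. For independent, identically distributed components with lower tail of order $y^{-q}$, $q>2$, the two conditions $\rho\to0$ and (3.3) are together necessary and sufficient.

*Dimension.* No upper bound on $p$ is imposed under (G). For example, with normal attributes and independent standard normal $Q_{ij}$'s, (2.2) is equivalent to $k^4\log(p/k)=o(n)$. In case (P),
$$pn^{1-q}|x_t|^{-q}\asymp\rho^{1/2}\,n^{5/4-q}\,t^{(q-\alpha-1/2)/\alpha},$$
so $\max(2,\alpha+\frac12)$ bounded moments suffice however fast $p$ grows.

*Dependence.* When the variances equal a fixed positive constant, (3.4) says only that the average correlation is bounded away from one.

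We turn to the value of the probability. Define
$$\lambda=\frac{k}{p^2}\sum_{i,j}\int_0^1\big[1-\exp\{-y^\gamma(a_i-a_j)^+\}\big]\,dy,\qquad 
\Omega(s)=\prod_{j=1}^p\frac{1-F(x_s+e_j^-)}{1-s}.$$

**Theorem 4.** *Suppose that $g$ is regularly varying at zero with index $\gamma>-1$, that $k\to\infty$ and that $k=o(p)$.*

*(i) Uniformly over all distributions of $\varepsilon$,*
$$P(L\ge k)=E\{\exp(-\lambda)\,\Omega(B)\}+o(1).\tag{3.5}$$

*(ii) Assume also (2.3), either (E) or (P), either (A) or (G), and $\rho=O(1)$. With $\Delta=p^{-2}\sum_{i,j}n^{1/2}|\bar Q_i-\bar Q_j|$,*
$$P(L\ge k)=E\exp\Big\{-\frac{\rho\,\Delta}{2(\gamma+1)}\Big\}+o(1).\tag{3.6}$$
*If, further, the components of $Q_1$ are independent and have one fixed distribution with variance $\sigma^2>0$, then*
$$P(L\ge k)=\exp\Big\{-\frac{\sigma\rho}{(\gamma+1)\sqrt\pi}\Big\}+o(1).\tag{3.7}$$

Suppose that the conditions for (3.7) hold at a depth $\nu$ for which $\rho(\nu)\to1$. Regular variation gives $\rho(x\nu)\to x^{\gamma+1}$, so $L/\nu$ has a Weibull limit:
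$$P(L>x\nu)\to\exp\big[-\sigma x^{\gamma+1}/\{(\gamma+1)\sqrt\pi\}\big],\qquad x>0.$$
The shape parameter is 2 in case (E) and $2+1/\alpha$ in case (P).

Formula (3.6) also shows that (3.4) cannot be dropped. If the average in (3.4) tends to zero, then so does $E\Delta$, and (2.2) holds at depths where $\rho\asymp1$.

For bounded $k$, for $k$ comparable with $p$, and for irregular $F$, we claim only the order of magnitude (3.1).

## 4. Numerical properties

**Example 1 (Continued).** Examples 4 and 5 of Hall and Miller (2010) use $p=0.0005n^2$ and normal noise with $\sigma=3.5$. The attributes are standard exponential, or Pareto with $\alpha=4$. Ranking from the unbounded end gives $g(u)=u$ and $g(u)=4u^{5/4}$, respectively. The table compares their published estimates of $P(L\ge k)$ at $n=50{,}000$ with (3.7), evaluated without rounding $k$. No parameter has been fitted.

| Exponential: $k$ | Simulated | (3.7) | Pareto: $k$ | Simulated | (3.7) |
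|---|---|---|---|---|---|
| $n^{0.15}$ | 0.890 | 0.893 | $n^{0.35}/5$ | 0.945 | 0.939 |
| $n^{0.20}$ | 0.743 | 0.716 | $n^{0.40}/5$ | 0.803 | 0.808 |
| $n^{0.25}$ | 0.428 | 0.373 | $n^{4/9}/5$ | 0.540 | 0.534 |
| $n^{0.30}$ | 0.069 | 0.054 | $n^{0.50}/5$ | 0.096 | 0.088 |
| $n^{0.35}$ | 0.001 | 0.000 | $n^{0.55}/5$ | 0.001 | 0.000 |

**Example 2 (Continued).** Let $p$ be even and $Q_{ij}=(-1)^jN_i$, where the $N_i$ are independent and standard normal. Then (3.4) and (G) hold, and $\Delta$ is distributed as $|N_1|$. With $\nu$ as above, (3.6) gives
$$P(L>x\nu)\to2\exp(z^2/2)\{1-\Phi(z)\},\qquad z=x^{\gamma+1}/(2\gamma+2),$$
where $\Phi$ is the standard normal distribution function. This limit decays only like $x^{-\gamma-1}$.

## 5. Technical arguments

For Theorem 1 we charge each inversion to one of its two items and apply a union bound. The matching lower bound is a weighted second-moment calculation, prepared by Lemmas 1 and 2. Lemma 3 evaluates $\Lambda_0$ for regular tails, and Lemma 4 controls $H$ for sample means. For Theorem 4, the lack of memory of exponential spacings separates the two causes of failure.

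We take $\Theta_j=x_{U_j}$ with $U_1,\dots,U_p$ independent and uniform. Then $V_j=v_j(U_j)$, where $v_j(u)=F(x_u+e_j)$ is nondecreasing. Positive constants $c$ and $C$ may change from line to line. Put $m=p-k$ and
$$w_r(s)=P\{\mathrm{Bin}(p-r,s)<k\},\qquad h(s)=\frac1{4p\kappa(s)}=\frac14\min\Big(\frac1p,\frac{1-s}{m}\Big).$$
Note that $w_0(s)=P(B\ge s)$. With $\ell_j=\min\{D_j,h(M_j)\}$ we have
$$\psi_j/4\le p\,\kappa(M_j)^2\ell_j\le\psi_j.\tag{5.1}$$

**Lemma 1.** *Let $0\le s<1$.*

*(a) $w_{r+1}(s)\le3\kappa(s)w_r(s)$ for $0\le r<p$, and $w_2(s)\ge\kappa(s)^2w_0(s)$.*

*(b) If $s\le s'\le s+h(s)$, then $\kappa(s')\le\frac43\kappa(s)$ and $w_r(s')\ge\frac12w_r(s)$ for $0\le r\le p$.*

*Proof.* Let $Y$ be $\mathrm{Bin}(p-r,1-s)$ and $b=m+1-r$, so that $w_r(s)=P(Y\ge b)$. If $b\le0$ the assertions about $w_r$ are trivial, so suppose $b\ge1$. Then $E(Y;Y\ge b)=w_{r+1}(s)EY$, and
$$\max(b,EY)\le E(Y\mid Y\ge b)\le b+EY.$$
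The upper bound follows by conditioning on the position of the $b$th success. Hence
$$\max(1,b/EY)\le w_{r+1}(s)/w_r(s)\le1+b/EY.$$
Now $b/(p-r)\le(m+1)/p\le2m/p$, while $b/(p-r)\ge m/p$ for $r=0,1$. This proves (a).

For (b), note that $(1-s')/(1-s)\ge1-1/(4m)$, which gives the bound on $\kappa$. Given which of $p-r$ uniform variables exceed $s$, any specified $b$ of those all exceed $s'$ with probability at least $\{1-1/(4m)\}^{m+1}\ge\frac12$. ∎

**Lemma 2.** *For nonrandom $\varepsilon$ and $0\le s<1$,*
$$p\,\kappa(s)\,E(\ell_j;\,M_j<s<U_j)\le6\,E(\psi_j;\,M_j<s).$$

*Proof.* Where $\kappa(s)\le2\kappa(M_j)$ we have $p\kappa(s)\ell_j\le2\psi_j$. Suppose that the remaining event $\{M_j<s<U_j,\ \kappa(s)>2\kappa(M_j)\}$ is nonempty, and put $v=v_j(s)$. On that event $M_j=V_j\ge v$. Therefore $\kappa(s)>2\kappa(v)$, which forces $\kappa(s)=m/\{p(1-s)\}$ and $1-s<(1-v)/2$. The event contributes to the left side at most
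$$p\kappa(s)(1-s)h(v)=m\,h(v)\le(1-v)/4.$$
On the other hand, $(s+v)/2<U_j<s$ with probability at least $(1-v)/4$. In that case $M_j=V_j\le v<s$ and
$$p\kappa(M_j)D_j\ge\frac{U_j-V_j}{1-V_j}\ge\frac{U_j-v}{1-v}\ge\frac14 .$$
Thus $E(\psi_j;M_j<s)\ge(1-v)/16$, and the lemma follows. ∎

**Proof of Theorem 1.** By conditioning, we may prove (3.1) for nonrandom $\varepsilon$. Put $\Pi=E\min\{1,\Lambda(B)\}$ and $\tau=\inf\{s:\Lambda(s)\ge1\}$, with $\tau=1$ if the set is empty. Let $\chi$ equal 1 below $\tau$ and 0 above $\tau$. Choose $\chi(\tau)\in[0,1]$ so that $\sum_jE\{\chi(M_j)\psi_j;M_j\le s\}=\min\{1,\Lambda(s)\}$ for all $s<1$. Then
$$\sum_jE\{\chi(M_j)\psi_j\}\le1,\qquad\Pi=\sum_jE\{\chi(M_j)\psi_jw_0(M_j)\}\ge w_0(\tau).\tag{5.2}$$

*Upper bound.* If $L<k$, there are items $a,b$ with $U_a<U_b$ and $V_a\ge V_b$, such that fewer than $k$ of the $U$'s lie below $U_a$. Let $\delta=\min\{U_b-U_a,h(U_a)\}$. If $V_a\ge U_a+\delta/2$, put $(i,j)=(a,b)$. Otherwise $V_b<U_a+\delta/2$, and we put $(i,j)=(b,a)$. In both cases $M_i\le U_a+h(U_a)$, and
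$$D_i\ge h(M_i)/2\qquad\text{or}\qquad|U_i-U_j|\le2D_i.$$

Let $s_*=\min\{u\ge0:u+h(u)\ge s\}$. Fewer than $k$ of the $U$'s lie below $(M_i)_*$, and $w_r(s_*)\le2w_r(s)$ by Lemma 1(b). The case $M_i\ge\tau$ therefore has probability at most $2w_0(\tau)$. In the other case we condition on $U_i$, and sum over $j$ when $D_i<h(M_i)/2$. This gives
$$P(L<k)\le2w_0(\tau)+\sum_iE\Big[2w_1(M_i)I\{D_i\ge\tfrac12h(M_i)\}+8pD_iw_2(M_i)I\{D_i<\tfrac12h(M_i)\};\,M_i<\tau\Big].$$
By Lemma 1(a) the integrand is at most $72\psi_iw_0(M_i)$. So (5.2) yields $P(L<k)\le74\Pi$.

*Lower bound.* Let $\mathcal A$ be either $\{i:e_i>0\}$ or $\{i:e_i<0\}$. Its complement $\mathcal B$ has at least $p/2$ elements. Redefine $\Lambda$, $\Pi$, $\tau$ and $\chi$ by summing over $\mathcal A$ only. Then (5.2) holds with sums over $\mathcal A$, and for one choice of $\mathcal A$ the new $\Pi$ is at least half of the old. We may assume $\Pi>0$.

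Put $J_i=(M_i,M_i+\ell_i)$. For $i\in\mathcal A$ and $j\in\mathcal B$, let $A_{ij}$ be the event that $U_j\in J_i$ and fewer than $k$ of the other $p-2$ uniform variables lie below $M_i+h(M_i)$. On $A_{ij}$ the value $\Theta_j$ lies strictly between $\Theta_i$ and $\Theta_i+e_i$, and $e_ie_j\le0$. So $i$ and $j$ are inverted, and the lower of them has rank at most $k$. Hence $L<k$ whenever
$$Y=\sum_{i\in\mathcal A}\sum_{j\in\mathcal B}\chi(M_i)I(A_{ij})$$
is positive. By Lemma 1, (5.1) and (5.2),
$$EY\ge\frac p4\sum_{i\in\mathcal A}E\{\chi(M_i)\ell_iw_2(M_i)\}\ge\Pi/16.$$

To bound $EY^2$, fix $i$ and $j$, and condition on values of $U_i,U_j$ for which $U_j\in J_i$ and $s=M_i\le\tau$. Let $\mathcal N$ be the event that fewer than $k$ of the other $p-2$ variables lie below $s$. We claim that, conditionally,
$$\sum_{i'\in\mathcal A}\sum_{j'\in\mathcal B}E\{\chi(M_{i'});\ \mathcal N,\ U_{j'}\in J_{i'},\ M_{i'}\le s\}\le57\,w_2(s).\tag{5.3}$$
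There are three kinds of term, some of which are absent when $p<4$.

First, the terms with $i'=i$ total at most $w_2(s)+ph(s)w_3(s)\le2w_2(s)$.

Second, let $i'\ne i$ and $j'=j$. Given $U_{i'}$, the probability of $\mathcal N$ is at most $w_3(s)\le3\kappa(s)w_2(s)$. Here $M_{i'}\le s<U_j<M_{i'}+h(M_{i'})$, so $\kappa(s)\le\frac43\kappa(M_{i'})$. If $D_{i'}\ge h(M_{i'})$, then $\kappa(s)\le6\psi_{i'}$. Otherwise $|U_{i'}-U_j|\le\frac43h(s)$, an event of probability at most $1/\{p\kappa(s)\}$. By (5.2), these terms total at most $3(6+1)w_2(s)=21w_2(s)$.

Third, let $i'\ne i$ and $j'\ne j$, and condition also on $U_{i'}$ and $U_{j'}$. If $s\le M_{i'}+h(M_{i'})$, the probability of $\mathcal N$ is at most $w_4(s)\le16\kappa(M_{i'})^2w_2(s)$. Otherwise $M_{i'}<U_{j'}<s$, and the probability is
$$P\{\mathrm{Bin}(p-4,s)<k-2\}\le w_2(s)\quad\text{if }U_{i'}<s,$$
$$P\{\mathrm{Bin}(p-4,s)<k-1\}\le w_3(s)\le3\kappa(s)w_2(s)\quad\text{if }U_{i'}>s.$$
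Integrating over $U_{j'}$, we find that these terms total at most
$$w_2(s)\sum_{i'\in\mathcal A}\Big[16E\{\chi(M_{i'})\,p\kappa(M_{i'})^2\ell_{i'}\}+3p\kappa(s)E(\ell_{i'};M_{i'}<s<U_{i'})\Big]\le34w_2(s).$$
The last step uses (5.1), (5.2), Lemma 2 and $s\le\tau$. This proves (5.3).

In the expansion of $Y^2$ we may impose $M_{i'}\le M_i$ at the cost of a factor 2. Since $A_{ij}\subseteq\mathcal N$, it follows that
$$EY^2\le114\,p\sum_{i\in\mathcal A}E\{\chi(M_i)\ell_iw_2(M_i)\}\le1026\,\Pi.$$
Thus $P(L<k)\ge(EY)^2/EY^2\ge\Pi/(256\cdot1026)$. After allowing for the choice of $\mathcal A$, this gives (3.1).

Finally, $\Lambda_0\le\Lambda\le\kappa^2\Lambda_0$ for the original $\Lambda$, and $E\kappa(B)\le1+(m/p)E\{(1-B)^{-1}\}=2$. So $\Lambda(B)\to0$ in probability if and only if $\Lambda_0(B)$ does. ∎

We next use the uniform convergence theorem and Potter's bound [Bingham, Goldie and Teugels (1987), Section 1.5]. Fix $\beta\in(0,1)$ with $\beta>-\gamma$. These results state that, as $t\downarrow0$, the ratio $g_0(yt)/g_0(t)$ tends to $y^\gamma$ locally uniformly in $y>0$, and is eventually at most $2y^{-\beta}$ for all $y\le1$. Note also that $x_v-x_u=\int_u^vg(z)^{-1}dz$ for small $u$ and $v$.

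**Lemma 3.** *Assume (3.2) and fix $K>1$. For small $t$, uniformly in $\varepsilon$,*
$$\min\{1,p|v_j(u)-u|\}\le C(u/t)^{-\beta}\min(1,|a_j|),\qquad0<u\le Kt,\tag{5.4}$$
$$c\{S+H(s)\}\le\Lambda_0(s)\le C\{S+H(s)\},\qquad t/K\le s\le Kt.\tag{5.5}$$

*Proof.* On $(0,2Kt]$, $g$ is bounded by the decreasing function $\bar g(u)=Cg(t)(u/t)^{-\beta}$. On $[t/(4K),2Kt]$ it is of exact order $g(t)$. Write $v=v_j(u)$, and recall that $1/p\le t$. If $e_j\ge0$, then $\min(v-u,1/p)\le|e_j|\bar g(u)$. If $e_j<0$, then $(u-v)/2\le\min(u-v,u/2)\le|e_j|\bar g(u/2)$. These bounds give (5.4).

For $s/2\le u\le s$ we also have $|v-u|\ge\min\{s/4,\,cg(t)|e_j|\}$, and $ps\ge1/K$. Together with (5.4), this shows that the part of $\Lambda_0(s)$ arising from $U_j\le s$ lies between $cS$ and $CS$.

The remaining part arises from the events $\{V_j\le s<U_j\}$, whose probabilities sum to $H(s)$. On such an event $pD_j\ge1$ unless $U_j<s+1/p$. The exceptions have total probability at most $\sum_j\min\{1/p,Cg(t)|e_j|\}\le CS$. So the remaining part lies between $H(s)-CS$ and $H(s)$, and (5.5) follows. ∎

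**Proof of Theorem 2.** Markov's inequality, applied to $B$ and to $\mathrm{Bin}(p,t/K)$, gives
$$P(B>Kt)\le1/K,\qquad P(B<t/K)\le1/K.\tag{5.6}$$
Now combine (5.5) with Theorem 1. ∎

**Lemma 4.** *Assume (2.3), $k=o(p)$, either (E) or (P), and either (A) or (G). If $\rho/k\to0$, then $H(B)\to0$ in probability.*

*Proof.* By (5.6) it is enough to show that
$$H(s)=\sum_j\int_s^1I(e_j\le x_s-x_u)\,du$$
tends to zero in probability for each nonrandom sequence $s\asymp t$. Since $\mu$ is a median and (2.3) holds,
$$\sum_j|e_j|\le\sum_j|\varepsilon_j|,\qquad|\mu|\le\frac2p\sum_j|\varepsilon_j|,\qquad E|\varepsilon_j|\le Cn^{-1/2}.\tag{5.7}$$
The range $u\le2s$ therefore contributes at most $Cg(t)\sum_j|e_j|=O_P(\rho/k)$. Also $n^{1/2}(x_{2s}-x_s)\asymp k^2/\rho\to\infty$, so $|\mu|\le(x_{2s}-x_s)/2$ with probability tending to one.

Put $T=\log(1/s)$ and $u=s\exp(z)$. For a sufficiently small $c$,
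$$x_u-x_s\ge2yz\quad\text{for }\log2\le z<T,\qquad\text{where }y=c|x_t|/T.$$
In case (P) this holds because $x_{2s}-x_s\asymp|x_t|$. In case (E), integrating $1/g$ gives $x_u-x_s\ge cT^{1/\alpha-1}z$ for $z\le T/2$, and monotonicity extends the bound to $z<T$. Hence, with probability tending to one, the contribution of $u>2s$ is bounded by a variable whose mean is
$$J=s\sum_j\int_{\log2}^T\exp(z)\,P(\bar Q_j\le-yz)\,dz.$$

Under (A) we use the inequality of Fuk and Nagaev (1971). For independent centred variables $Y_i$ with total variance $v$, and for $x,r>0$, it gives
$$P\Big(\sum_iY_i\ge x\Big)\le\sum_iP(Y_i>x/r)+(3rv/x^2)^r.$$
Taking $r=q$, we obtain $P(\bar Q_j\le-x)\le Cn^{1-q}x^{-q}+C(nx^2)^{-q}$. Since $s\int_{\log2}^T\exp(z)z^{-r}dz=O(T^{-r})$ for fixed $r>0$,
$$J\le Cpn^{1-q}|x_t|^{-q}+Cpn^{-q}|x_t|^{-2q}\to0.$$

Under (G), Chernoff's bound gives $J\le Ck\int_{\log2}^\infty\exp(z-cny^2z^2)\,dz$. In case (E), $ny^2\asymp(k^2/\rho)^2$. In case (P), $ny^2\asymp(k^2/\rho)\,n^{1/2}|x_t|/T^2$. In both cases $ny^2/k\to\infty$, so again $J\to0$. ∎

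**Proof of Theorem 3.** (i) By (5.7), $ES\le C\rho$. Apply Lemma 4 and Theorem 2.

(ii) Let $\phi$ be the proportion of the $p^2$ pairs $(i,j)$ for which $|\bar Q_i-\bar Q_j|\ge n^{-1/2}$. Then
$$S\ge\frac k{2p^2}\sum_{i,j}\min(1,|a_i-a_j|)\ge\tfrac12\min(k,\rho)\,\phi.$$
By (3.4) and the boundedness of the variances, at least a fixed positive proportion of pairs have $\operatorname{var}(Q_{1i}-Q_{1j})\ge c$. By uniform integrability, Lindeberg's theorem applies uniformly to those pairs, so $\liminf E\phi>0$. As $0\le\phi\le1$ and $k\ge1$, $S$ can tend to zero in probability only if $\rho\to0$.

(iii) Choose a constant $K$ such that $K|x_t|\ge x_{1/2}-x_{t/2}+1$ for large $n$, and put $x=Kn|x_t|$. For each $i\le n$ consider the event that $Q_{ij}<-2x$, that no other summand of $n\bar Q_j$ is below $-2x$, and that the other summands total at most $x$. These events are disjoint, so Chebyshev's inequality gives
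$$P(\bar Q_j\le-K|x_t|)\ge\{1-O(n/x^2)\}\,nP(Q_{1j}<-2x)\ge cn^{1-q}|x_t|^{-q}.$$
Suppose that (3.3) fails. By independence, $P(\min_j\bar Q_j\le-K|x_t|)$ is then bounded away from zero along a subsequence. On that event $H(B)\ge\frac14$, provided that $|\mu|\le1$ and $t/2\le B\le\frac14$. By (5.6), (5.7) and the independence of $B$, $H(B)$ does not tend to zero in probability. Theorem 2 completes the proof. ∎

**Proof of Theorem 4.** (i) It suffices to prove (3.5) along every nonrandom sequence of error vectors. Passing to subsequences, we may assume that $S=O(1)$ or $S\to\infty$. We begin with $S=O(1)$, and fix $\eta,\delta\in(0,\frac12)$. Put $b_j^\pm=\min(1,a_j^\pm)$ and $b_j=b_j^++b_j^-$, so that $p^{-1}\sum_jb_j=S/k$.

Take $B$ to be the order statistic $U_{(k)}$. Rényi's representation is
$$-\log(1-U_{(r)})=\sum_{i\le r}Z_i/(p-i+1),$$
where the $Z_i$ are independent standard exponential variables, independent of the uniformly distributed permutation $R$. Let $\mathcal S=\{X_{R_1}<\dots<X_{R_k}\}$. Given $Z_1,\dots,Z_k$ and $R_1,\dots,R_k$, the remaining $U_j$'s are independent and uniform on $(B,1)$. Therefore
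$$P(L\ge k)=E\{I(\mathcal S)W\},\qquad W=\prod_{j\notin\{R_1,\dots,R_k\}}\frac{1-F\{x_B+(e_{R_k}-e_j)^+\}}{1-B}.\tag{5.8}$$

*Step 1: comparison of $W$ with $\Omega$.* Put $B_\pm=B\pm\eta/p$. We have $Eb_{R_k}=S/k\to0$, and $B/t\to1$ in probability. So $x_{B_-}\le x_B+e_{R_k}\le x_{B_+}$ with probability tending to one. Then the argument of $F$ in (5.8) lies between $x_{B_-}+e_j^-$ and $x_{B_+}+e_j^-$. Hence, with probability tending to one,
$$\exp(-2\eta)\,\Omega(B_+)\le W\le\exp(2\eta)\,\Omega^*(B_-),$$
where $\Omega^*$ omits the factors of $\Omega$ indexed by $R_1,\dots,R_k$.

Write the factors of $\Omega(B_-)$ as $1-\pi_j$, and put $T_0=\sum_j\pi_j$ and $T_1=\sum_{r\le k}\pi_{R_r}$. Since $E(T_1\mid B)=tT_0$, we have $T_1\le t^{1/2}T_0$ with probability at least $1-t^{1/2}$. In that case, for $t\le\frac14$,
$$0\le\Omega^*(B_-)-\Omega(B_-)\le T_1\exp(T_1-T_0)\le t^{1/2}T_0\exp(-T_0/2)\le t^{1/2}.$$
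Thus $\Omega^*$ may be replaced by $\Omega$ with an error tending to zero in probability.

*Step 2: approximation of $\mathcal S$.* If $X_{R_r}>X_{R_{r+1}}$, then $U_{(r+1)}-U_{(r)}\le D_{R_r}+D_{R_{r+1}}$. Suppose that this happens for some $r<\delta k$. Apart from an event of probability $o(1)$, some $U_j\le2\delta t$ then has another $U$ within distance $2D_j$. By (5.4), this has probability at most
$$\sum_j\int_0^{2\delta t}\min\{1,4p|v_j(u)-u|\}\,du\le C\delta^{1-\beta}.$$
Uniformly in $\delta k\le r<k$, the law of large numbers and regular variation give
$$\Theta_{R_{r+1}}-\Theta_{R_r}=\{1+o_P(1)\}\,Z_{r+1}\big/\{p\,g(t)(r/k)^\gamma\}.$$
For these $r$ put $c_r=(r/k)^\gamma(a_{R_r}-a_{R_{r+1}})^+$. Let $\mathcal S_\theta$ be the event that $Z_{r+1}>\theta c_r$ for all of them. Outside an event of probability $C\delta^{1-\beta}+o(1)$,
$$\mathcal S_{1+\eta}\subseteq\mathcal S\subseteq\mathcal S_{1-\eta}.$$

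*Step 3: factorization.* Let $\theta=1\pm\eta$. We have $P(\mathcal S_\theta\mid R)=\exp(-\theta\sum_rc_r)$. By lack of memory, conditioning on $R$ and $\mathcal S_\theta$ translates the law of $-\log(1-B)$ by $\theta\sum_rc_r/(p-r)$.

Both $B$ and $-\log(1-B)$ have log-concave densities and standard deviations of order $k^{1/2}/p$. Their densities are therefore unimodal and bounded by $Cpk^{-1/2}$. A translation by $d$ thus changes either law by at most $Cpk^{-1/2}|d|$ in total variation. Since $0\le\Omega\le1$ and $x\exp(-\theta x)$ is bounded for $x\ge0$,
$$E\{I(\mathcal S_\theta)\,\Omega(B_\pm)\}=P(\mathcal S_\theta)\,E\Omega(B)+O(k^{-1/2}).$$

*Step 4: evaluation of $P(\mathcal S_\theta)$.* Construct $R_1,\dots,R_k$ from independent uniform labels $\tilde R_1,\dots,\tilde R_k$, replacing any label already used by a uniformly chosen unused one. Each replacement has probability at most $t$. Given a replacement at position $r$, both $R_r$ and $\tilde R_r$ are uniform, by symmetry. Using the independent labels changes $\prod_r\exp(-\theta c_r)$ by at most
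$$C_\delta\sum_{r\le k}(b_{R_r}+b_{\tilde R_r})\,I(R_r\ne\tilde R_r),$$
which has mean $O(t)$. So we may take the labels to be independent.

The events $A_r=\{Z_{r+1}\le\theta c_r\}$ are then 1-dependent, and $P(A_r\mid R)\le C_\delta(b^+_{R_r}+b^-_{R_{r+1}})$. As $b_j^+b_j^-=0$, we obtain $P(A_r)=O(k^{-1})$ and $P(A_r\cap A_{r+1})=O(k^{-2})$. For 1-dependent events, Theorem 1 of Arratia, Goldstein and Gordon (1989) gives
$$\Big|P(\text{no }A_r\text{ occurs})-\exp\Big\{-\sum_rP(A_r)\Big\}\Big|\le\sum_{|r-r'|\le1}P(A_r)P(A_{r'})+2\sum_rP(A_r\cap A_{r+1}).$$
The right side is $O(k^{-1})$. Moreover,
$$\sum_rP(A_r)=\frac1{p^2}\sum_{i,j}\ \sum_{\delta k\le r<k}\big[1-\exp\{-\theta(r/k)^\gamma(a_i-a_j)^+\}\big]=\lambda+O(\eta+\delta^{1-\beta})+o(1).$$
To see this, let $z\ge0$ and $0<y\le1$. The function $1-\exp(-\theta y^\gamma z)$ and its $\theta$-derivative are bounded by $Cy^{-\beta}\min(1,z)$ for $\frac12\le\theta\le\frac32$. Its $y$-derivative is bounded in modulus on $[\delta,1]$ by $C_\delta\min(1,z)$. Finally, $kp^{-2}\sum_{i,j}\min\{1,(a_i-a_j)^+\}\le S$.

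Steps 1–4 and (5.8) prove (3.5) with an additional error $O(\eta+\delta^{1-\beta})$. Let $\eta,\delta\to0$.

Now suppose that $S\to\infty$. Because zero is a median of the $a_j$'s,
$$\sum_{i,j}\min\{1,(a_i-a_j)^+\}\ge\frac p2\max\Big(\sum_jb_j^+,\sum_jb_j^-\Big).$$
So $\lambda\ge cS$ for every error vector, and the expectation in (3.5) tends to zero. Multiplying all the errors by a number in $(0,1)$ creates no new inversion, and so cannot decrease $P(L\ge k)$. Choose the multiplier so that $S$ becomes a given constant $K$. The case already proved gives $\limsup P(L\ge k)\le\exp(-cK)$, and $K$ is arbitrary. This proves (i).

(ii) Since $1\ge\Omega(B)\ge1-H(B)/(1-B)$, Lemma 4 shows that $\Omega(B)\to1$ in probability. Here $\gamma\ge1$, and $0\le z-1+\exp(-z)\le z^2$ for $z\ge0$. Therefore
$$E\Big|\lambda-\frac{\rho\Delta}{2(\gamma+1)}\Big|\le\frac k{p^2}\sum_{i,j}E(a_i-a_j)^2\le C\rho^2/k\to0,$$
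and (3.6) follows from (3.5).

For independent, identically distributed components, $\operatorname{var}\Delta=O(1/p)$. The central limit theorem and the boundedness of second moments give $E\Delta\to E|N(0,2\sigma^2)|=2\sigma/\sqrt\pi$. This yields (3.7). ∎
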